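# Interacting open Fermi-Hubbard model: Landauer's bound and its largest violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary current of Fermi particles between two large zero-temperature contacts that relax at the rate $\gamma$, allowing arbitrary interactions in the sample between them. We prove that the current stays in the Landauer range, between zero and $\Delta\mu/2\pi$, up to an error $O(\sqrt\gamma)$ that depends neither on the length of the sample nor on the interaction. This order is optimal. The largest current that a sample can drive against a small bias is of order $\gamma/(|\Delta\mu|+\sqrt\gamma)$. In particular, the worst-case current between identical unbiased contacts is of order $\sqrt\gamma$, although it is exactly zero without interactions.

## I. Introduction

Master equations with finite, damped contacts are a standard tool in quantum transport [1–4]. Kolovsky [1] used ring-shaped contacts of this kind to compare the master equation with Landauer's theory. He found numerically that the contact resistance and the momentum distribution of non-interacting carriers depend strongly on the relaxation rate $\gamma$.

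The non-interacting problem is now well understood. The current is known exactly at any $\gamma$, and it tends to the Landauer current if the contacts are first made infinite and then $\gamma\to0$ [3,5,6]. Markovian relaxation smears the Fermi edge, which can produce a current at zero bias, but this artifact disappears for identical contacts [3,5,7].

Much less is known with interactions, which is where such models are most needed [4]. The closest result is the Meir-Wingreen-type formula of Gruss, Velizhanin and Zwolak [3,5]. It contains the unknown interacting Green functions, and the discussion of its limit $\gamma\to0$ in Ref. [5] concerns a fixed sample and gives no error bound for the current. Positivity of the entropy production has been established [8], and there are error bounds for other reservoir approximations over finite times [9,10]. We know of no estimate of the stationary current that is uniform in the interaction and reduces to Landauer's bound.

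Here we obtain such an estimate and show that its order is sharp. The smeared Fermi edge supplies a power $O(\gamma)$ to the sample, while the Pauli principle makes a current $j$ cost a power $2\pi j^2$. Hence the anomalous current is $O(\sqrt\gamma)$. The cost argument follows the quantum limits on heat flow of Pendry and Whitney [11,12]. That a non-thermal distribution can do work, and that interactions can rectify it, is also known [13,14]. Our contribution is a non-perturbative bound for the master equation at finite $\gamma$, together with a sample that attains its order.

Section II defines the model. In Sec. III we put the current in Landauer's form and bound it. Section IV constructs the extremal sample, and Sec. V concludes. The longer proofs are in the Appendix.

## II. Model

We take the contacts of Ref. [1], set $\hbar=1$, and use their hopping constant as the energy unit:

$$H=H_s+\sum_{\alpha={\rm L,R}}\sum_{k=1}^M\left[E_kb_{\alpha k}^\dagger b_{\alpha k}+\lambda\,(c_\alpha^\dagger b_{\alpha k}+h.c.)\right].\tag{1}$$

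Here $E_k=-\cos(2\pi k/M)$ and $\lambda=\epsilon/\sqrt M$. The sample Hamiltonian $H_s$ is any number-conserving Hamiltonian on finitely many fermionic modes, two of which are $c_{\rm L}$ and $c_{\rm R}$. A tight-binding chain of any length, with any disorder and interaction, is an example.

The total density matrix obeys

$$\dot\rho=-i[H,\rho]+\sum_\nu\left(L_\nu\rho L_\nu^\dagger-\tfrac12\{L_\nu^\dagger L_\nu,\rho\}\right),\tag{2}$$

with the jump operators $\sqrt{\gamma f_{\alpha k}}\,b_{\alpha k}^\dagger$ and $\sqrt{\gamma(1-f_{\alpha k})}\,b_{\alpha k}$. The temperature is zero: $f_{\alpha k}=1$ if $E_k\le\mu_\alpha$, and $f_{\alpha k}=0$ otherwise. We assume $|\mu_\alpha|<1$ and write $\Delta\mu=\mu_{\rm L}-\mu_{\rm R}$. Brackets denote the average in a stationary state, which need not be unique. The current is

$$j=\gamma\sum_k\left(f_{{\rm L}k}-\langle b_{{\rm L}k}^\dagger b_{{\rm L}k}\rangle\right).\tag{3}$$

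With $g_k(\omega)=(\omega-E_k+i\gamma/2)^{-1}$, the contacts are described by the self-energy $\Sigma=\lambda^2\sum_kg_k$ and the rates

$$\Gamma_\alpha^+=\gamma\lambda^2\sum_kf_{\alpha k}|g_k|^2,\qquad \Gamma_\alpha^-=\gamma\lambda^2\sum_k(1-f_{\alpha k})|g_k|^2.\tag{4}$$

Their sum is $\Gamma=-2\,{\rm Im}\,\Sigma$, and $F_\alpha=\Gamma_\alpha^+/\Gamma$ is the distribution of the incoming carriers. The rates have tails on the wrong side of the Fermi level. Appendix A shows that for all $x>0$

$$x\,\Gamma_\alpha^\pm(\mu_\alpha\pm x)\le P\equiv2\epsilon^2\left(\frac{\gamma}{\pi v_F}+\frac1M\right),\tag{5}$$

where $v_F=\min_\alpha\sqrt{1-\mu_\alpha^2}$.

Of main interest is the regime where relaxation smooths the discrete contact spectrum,

$$8\pi/M\le\gamma\le1.\tag{6}$$

There $P\le\epsilon^2\gamma/v_F$, and $\Gamma(\omega)\ge\epsilon^2/2$ for $|\omega|\le1$ (Appendix A).

For quadratic $H_s$ the exact current is [3,5]

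$$j=\int\frac{d\omega}{2\pi}\,\Gamma^2|G_{\rm LR}|^2\,(F_{\rm L}-F_{\rm R}),\tag{7}$$

where $G_{\rm LR}$ is the retarded Green function between the two ends. Thus a non-interacting current never opposes the bias, and it vanishes at $\Delta\mu=0$.

## III. Stationary current

### A. Landauer form

For the mode $c_\alpha$, let $G_\alpha^r$ be the retarded Green function. Let $G_\alpha^<$ and $G_\alpha^>$ be the spectral densities of particles and holes, taken without the customary factors $\pm i$. Precise definitions are in Appendix B.

**Theorem 1.** *For any sample and any stationary state, $G_\alpha^{\lessgtr}\ge0$ and $\int(G_\alpha^<+G_\alpha^>)\,d\omega/2\pi=1$. The amplitude $r_\alpha=1-i\Gamma G_\alpha^r$ satisfies $|r_\alpha|\le1$, and*

$$I_\alpha\equiv\Gamma_\alpha^+G_\alpha^>-\Gamma_\alpha^-G_\alpha^<=(1-|r_\alpha|^2)(F_\alpha-\tilde F_\alpha)\tag{8}$$

*for some function $0\le\tilde F_\alpha(\omega)\le1$. Moreover,*

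$$j=\int\frac{d\omega}{2\pi}I_{\rm L}=-\int\frac{d\omega}{2\pi}I_{\rm R},\qquad\int d\omega\,\omega\,(I_{\rm L}+I_{\rm R})=0.\tag{9}$$

The expression for $j$ is that of Refs. [3,5]. What we need in addition is the second form of Eq. (8). In Keldysh language it expresses the positivity of the lesser and greater self-energies, and Appendix B derives it directly from Eq. (2). It says that a carrier is reflected elastically with probability $|r_\alpha|^2$, and is otherwise replaced by a carrier from the distribution $\tilde F_\alpha$. In particular, $F_\alpha-1\le I_\alpha\le F_\alpha$.

### B. Bound on the current

**Theorem 2.** *For any sample, any $\gamma>0$ and $M$, and any stationary state,*

$$2\pi\,(|j|-\delta)_+^2\le\Delta\mu\,j+2P,\tag{10}$$

*where $y_+=\max(y,0)$ and $\delta=\sqrt{2P/\pi}$. In the regime (6) one may instead take*

$$\delta=\frac{\gamma}{\pi v_F}\left[1+\left(\ln\frac{x_0v_F}{2\gamma}\right)_+\right]+\frac P{x_0},\qquad x_0=1-\max_\alpha|\mu_\alpha|.\tag{11}$$

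*Proof.* Put $x=\omega-\mu_\alpha$. Define the wrong-signed part of the spectral current by $\hat I_\alpha=(I_\alpha)_+$ for $x>0$ and $\hat I_\alpha=(-I_\alpha)_+$ for $x<0$. Equations (5) and (8) give

$$\hat I_\alpha\le\min\{F_\alpha,\ PG_\alpha^>/x\}\quad(x>0),\qquad \hat I_\alpha\le\min\{1-F_\alpha,\ PG_\alpha^</|x|\}\quad(x<0).$$

The normalization of $G_\alpha^{\lessgtr}$ then yields

$$\int\frac{dx}{2\pi}|x|\,\hat I_\alpha\le P.\tag{12}$$

The integral of $\hat I_\alpha/2\pi$ over either half-line is at most $\delta$. To see this in general, use $\hat I_\alpha\le1$ for $|x|\le\sqrt{2\pi P}$ and Eq. (12) beyond that point. In the regime (6), use $\hat I_\alpha\le\min\{1,2\gamma/(v_F|x|)\}$ for $|x|\le x_0$ and Eq. (12) beyond $x_0$.

Now let $s\ge0$. The product $(x+s)I_\alpha$ is at most $(x+s)\hat I_\alpha$ for $x>0$, at most $x+s$ for $-s<x<0$, and at most $|x|\hat I_\alpha$ for $x<-s$. The case $s<0$ is symmetric. Hence, for all real $s$,

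$$\int\frac{d\omega}{2\pi}(\omega-\mu_\alpha+s)\,I_\alpha\le\frac{s^2}{4\pi}+|s|\delta+P.$$

Add this inequality for the left contact with $s$ to that for the right contact with $-s$. By Eq. (9),

$$2sj-\Delta\mu\,j\le\frac{s^2}{2\pi}+2|s|\delta+2P.$$

The choice $s=2\pi\,{\rm sgn}(j)\,(|j|-\delta)_+$ gives Eq. (10). ∎

Solving the quadratic inequality, we find

$$\left|j-\frac{\Delta\mu}{4\pi}\right|\le\sqrt{\left(\frac{\Delta\mu}{4\pi}\right)^2+\frac P\pi}+2\delta.\tag{13}$$

In the regime (6) we have $P=O(\gamma)$ and $\delta=O(\gamma\ln\gamma^{-1})$ as $\gamma\to0$. The current therefore leaves the interval between $0$ and $\Delta\mu/2\pi$ by at most

$$O\!\left(\frac{\gamma}{|\Delta\mu|+\sqrt\gamma}+\gamma\ln\frac1\gamma\right).$$

The constants depend only on $\epsilon$ and the positions of the Fermi levels.

For fermions with $N$ spin components, each with its own contact rings, we apply the same argument to every component and sum. Equation (10) then holds with $j$ replaced by $j/N$. This covers the spinful Hubbard chain at any interaction strength.

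The proof also controls the non-equilibrium distribution $F_\alpha-I_\alpha$ of the outgoing carriers. Equations (9) and (12) give $\sum_\alpha\int|x||I_\alpha|\,dx/2\pi\le\Delta\mu\,j+4P$. Since $|I_\alpha|\le1$, it follows that

$$\frac\pi2\sum_\alpha\left(\int\frac{d\omega}{2\pi}|I_\alpha|\right)^2\le\Delta\mu\,j+4P.\tag{14}$$

At zero bias the outgoing and incoming distributions thus differ by $O(\sqrt\gamma)$ in the integral norm, as if the sample were heated to a temperature of at most this order.

## IV. Ratchet sample

We next show that the square root is not an artifact of the proof.

**Theorem 3.** *Fix $\epsilon>0$ and $|\mu|<1$. There are $c,\gamma_0,\Delta_0>0$ with the following property. Let $\gamma\le\gamma_0$, $M\ge8\pi/\gamma$, and $\mu_{\rm L,R}=\mu\pm\Delta\mu/2$ with $|\Delta\mu|\le\Delta_0$. Then some sample with two-body interactions has a stationary state with*

$$j\ge\frac{c\,\gamma}{|\Delta\mu|+\sqrt\gamma}.\tag{15}$$

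The bias may have either sign. For $\Delta\mu\le0$ and $j>0$, Eq. (10) gives both $j\le2P/|\Delta\mu|$ and $j\le\delta+\sqrt{P/\pi}$. Under the hypotheses of Theorem 3, the largest current against the bias is therefore

$$\sup_{\rm samples}j\ \asymp\ \frac{\gamma}{|\Delta\mu|+\sqrt\gamma}\qquad(\Delta\mu\le0),\tag{16}$$

where $\asymp$ means equality up to factors depending only on $\epsilon$ and $\mu$. For $0<\Delta\mu\ll\sqrt\gamma$, Eq. (15) shows that $j/\Delta\mu$ can exceed the conductance quantum by an arbitrarily large factor.

The sample consists of the sites $c_{\rm L},c_{\rm R}$ and a ring of $K$ further sites $d_n$:

$$H_s=u\,c_{\rm L}^\dagger c_{\rm L}+\sum_{n\in\mathbb Z_K}\left[{\cal E}_nd_n^\dagger d_n+\tau_n\,(c_{\rm R}^\dagger c_{\rm L}\,d_{n+1}^\dagger d_n+h.c.)\right].\tag{17}$$

The particle number on this ring is conserved, and we set it to one. We call this fermion the pointer. Like the rotor of a quantum motor [15], it advances by one step whenever a carrier crosses the sample. In that step the carrier gains the energy $V_n={\cal E}_n-{\cal E}_{n+1}$.

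We choose $\tau_n=\tau(n/K)$ and $V_n=V(n/K)$ with a sawtooth profile,

$$V(x)=\begin{cases}-\Omega,&0\le x<1/(m+1),\\ w=\Omega/m,&1/(m+1)\le x<1.\end{cases}\tag{18}$$

Here $m\ge2$ is an integer and $K$ is a multiple of $m+1$, so that $\sum_nV_n=0$. On the steep slope the pointer is lifted by carriers from the tail of the distribution. On the gentle slope it returns this energy by acting as a battery of voltage $w$.

Where $\tau$ and $V$ are constant, the sample resembles a quadratic *frozen sample*. This has no pointer, its two sites are linked by the hopping $\tau$, and all levels on the right are lowered by $V$ with their occupations $f_{{\rm R}k}$ unchanged. Its current is $j_0(\tau,V)=\tau^2(W_+-W_-)$, where

$$W_\pm(\tau,V)=\int\frac{d\omega}{2\pi}\,\frac{\Gamma_{\rm L}^\pm(\omega)\,\Gamma_{\rm R}^\mp(\omega+V)}{|D|^2},\qquad D=\frac1{g_{\rm L}(\omega)\,g_{\rm R}(\omega+V)}-\tau^2,\tag{19}$$

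with $g_{\rm L}=(\omega-u-\Sigma)^{-1}$ and $g_{\rm R}=(\omega-\Sigma)^{-1}$. Appendices C and D prove two lemmas. From now on $c$ and $C$ denote positive constants depending only on $\epsilon$ and $\mu$.

**Lemma 1.** *Let $\Omega=4+2\epsilon^2$. For sufficiently small $\gamma$ and $|\Delta\mu|$ in the regime (6), one can choose $u$ so that:*

*(a) $W_+(\tau,-\Omega)\ge c$ and $W_-(\tau,-\Omega)\le C\gamma$ for $0\le\tau\le\sqrt\gamma$;*

*(b) $W_+(\tau,w)\ge cw$ and $W_-(\tau,w)\le C\gamma/w$ for $0\le\tau\le1$ and $2|\Delta\mu|+\sqrt\gamma\le w\le w_0$, where $w_0>0$ depends only on $\epsilon$ and $\mu$.*

**Lemma 2.** *Fix all parameters except $K$ and $\tau(x)$, and suppose that $W_+(0,V)>W_-(0,V)$ for $V=-\Omega$ and $V=w$. There is $\tau_*>0$ with the following property. Let $\tau(x)>0$ be Lipschitz on the circle and equal to a constant $\tau_0\le\tau_*$ near both jumps of $V$. Suppose that $j_0(x)\equiv j_0(\tau(x),V(x))$ is positive everywhere. Then, for any choice of stationary states with one pointer,*

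$$\lim_{K\to\infty}j=\left(\int_0^1\frac{dx}{j_0(x)}\right)^{-1}.\tag{20}$$

*Proof of Theorem 3.* Choose $m$ so that $w$ lies between $\kappa(|\Delta\mu|+\sqrt\gamma)$ and twice this value. The constant $\kappa\ge2$ is taken large enough that $W_-\le W_+/2$ in Lemma 1(b). For small $\gamma_0$ and $\Delta_0$ we have $w\le w_0$, and $W_-\le W_+/2$ holds in Lemma 1(a) as well. Hence $j_0\ge c\tau^2$ on the steep slope and $j_0\ge c\tau^2w$ on the gentle one, in the stated ranges of $\tau$.

Put $\tau=\sqrt\gamma$ on the steep slope and $\tau=1$ on the gentle slope. In short intervals around the two jumps, lower $\tau$ continuously to the constant $\tau_0=\min\{\tau_*,\sqrt\gamma\}$. Since $\tau_0$ does not depend on the lengths of these intervals, their contribution to the integral in Eq. (20) can be made as small as we wish. The steep slope has length less than $w/\Omega$, so

$$\int_0^1\frac{dx}{j_0(x)}\le C\left(\frac w\gamma+\frac1w\right)\le\frac{2Cw}{\gamma}.$$

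Lemma 2 now gives Eq. (15) for large $K$. ∎

## V. Conclusion

We have extended the comparison between Landauer's and the master equation approaches to arbitrary interacting samples. The Landauer bound survives with a relative error $O(\sqrt\gamma/|\Delta\mu|)$, uniformly in the sample, and it can fail completely for $|\Delta\mu|\ll\sqrt\gamma$. Identical contacts, which remove the zero-bias current of free carriers, do not remove it for interacting ones. Thus $\gamma\ll\Delta\mu^2$, in units of the hopping, is the scale that guarantees a current in the physical range for every sample.

The results have three limitations. Equation (16) fixes the order but not the constant. The sample (17) is designed for the purpose and couples two sites to every bond of a long ring, so a uniform Hubbard chain may have a much smaller error. Finally, Theorems 2 and 3 concern zero temperature. Theorem 1 holds for any occupations $f_{\alpha k}$, but a sharp bound at positive temperature would also require the entropy balance.

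## Appendix

### A. Contact functions

Fix a contact and drop its index. Let $\ell(x)=\gamma/(x^2+\gamma^2/4)$. The levels in $[\mu-y,\mu]$ occupy two arcs of quasimomentum. Each arc has length at most

$$\int_{\max(\mu-y,-1)}^\mu\frac{dE}{\sqrt{(1+E)(1-\mu)}}\le\frac{2y}{v_F}.$$

The total weight $\sum\lambda^2$ of these levels is therefore at most $2\epsilon^2(y/\pi v_F+1/M)$. Since $\ell$ decreases on the positive axis, integration by parts gives

$$\Gamma^+(\mu+x)\le\frac{2\epsilon^2}{M}\ell(x)+\frac{2\epsilon^2}{\pi v_F}\int_x^\infty\ell(y)\,dy.$$

Now $x\ell(x)\le1$ and $\int_x^\infty\ell\le\gamma/x$, which proves Eq. (5) for $\Gamma^+$. The argument for $\Gamma^-$ is the same.

Next put $z=\omega+i\gamma/2$. Expanding $(z+\cos\theta)^{-1}$ in a Fourier series and summing over $\theta=2\pi k/M$ gives

$$\Sigma(\omega)=\frac{\epsilon^2}{\sqrt{z^2-1}}\,\frac{1+\zeta^M}{1-\zeta^M},\tag{A1}$$

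where $\zeta=\sqrt{z^2-1}-z$ and $|\zeta|<1$. From $z=-(\zeta+\zeta^{-1})/2$ we get $\sinh\ln|\zeta|^{-1}\ge\gamma/2$. In the regime (6) this implies $|\zeta|^M\le e^{-M\gamma/4}\le e^{-2\pi}$, so the last factor in Eq. (A1) differs from one by less than $0.01$.

For $|\omega|\le1$ the root $\sqrt{z^2-1}$ has modulus at most $3/2$ and argument between $\pi/4$ and $3\pi/4$. Hence $\Gamma\ge\epsilon^2/2$ in the band.

At a distance $d$ from the band, the defining sum gives

$$|\Sigma|\le\epsilon^2/d,\qquad|\Sigma'|\le\epsilon^2/d^2,\qquad\Gamma\le\epsilon^2\gamma/d^2.\tag{A2}$$

It also shows that ${\rm Re}\,\Sigma$ decreases for $\omega\ge2$.

### B. Proof of Theorem 1

The proof uses neither the values of $E_k$ nor those of $f_{\alpha k}$. Define

$${\cal G}X=i[H,X]+\sum_\nu\left(\pm L_\nu^\dagger XL_\nu-\tfrac12\{L_\nu^\dagger L_\nu,X\}\right),$$

with the plus sign for even and the minus sign for odd operators, as in Ref. [16]. Multiplication of $X$ by the parity operator changes one sign into the other, so $e^{t\cal G}$ is a contraction in both cases. Stationarity means $\langle{\cal G}Z\rangle=0$ for even $Z$. Direct expansion shows that, for odd $X$ and $Y$,

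$${\cal G}(X^\dagger Y)=({\cal G}X)^\dagger Y+X^\dagger{\cal G}Y+\sum_\nu\{L_\nu,X\}^\dagger\{L_\nu,Y\}.\tag{B1}$$

Fix a contact and drop its index. Then ${\cal G}b_k=-(iE_k+\gamma/2)b_k-i\lambda c$. For ${\rm Im}\,z>0$ put

$$X=\int_0^\infty e^{izt}\,e^{t\cal G}c\,dt,\qquad{\cal G}X=-izX-c.$$

The functions $a^<=\langle c^\dagger X\rangle$ and $a^>=\langle Xc^\dagger\rangle$ are rational in $z$. We define $G^{\lessgtr}=2\,{\rm Re}\,a^{\lessgtr}$ and $G^r=-i(a^<+a^>)$.

*Positivity.* Let $y_k=\langle\{b_k^\dagger,X\}\rangle$. Averaging Eq. (B1) for the products $b_k^\dagger X$ and $Xb_k^\dagger$ gives

$$-i(z-E_k-i\gamma/2)\langle b_k^\dagger X\rangle+i\lambda a^<-\langle b_k^\dagger c\rangle+\gamma f_ky_k=0,\tag{B2}$$

$$-i(z-E_k-i\gamma/2)\langle Xb_k^\dagger\rangle+i\lambda a^>-\langle cb_k^\dagger\rangle+\gamma(1-f_k)y_k=0.$$

Their sum yields $y_k=i\lambda g_k(z)G^r(z)$. Averaging Eq. (B1) for $X^\dagger X$ gives

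$$G^<=2\,{\rm Im}\,z\,\langle X^\dagger X\rangle+\sum_\nu\langle\{L_\nu,X\}^\dagger\{L_\nu,X\}\rangle.\tag{B3}$$

Keep only the gain operators of the chosen contact and use $\langle Z^\dagger Z\rangle\ge|\langle Z\rangle|^2$. This gives $G^<\ge\gamma\sum_kf_k|y_k|^2$. The product $XX^\dagger$ and the loss operators are treated in the same way. Thus

$$G^<\ge\Gamma^+|G^r|^2,\qquad G^>\ge\Gamma^-|G^r|^2,\tag{B4}$$

with $\Gamma^\pm(z)$ defined by Eq. (4).

Since $G^<+G^>=-2\,{\rm Im}\,G^r$, it follows that $|G^r|\le2/\Gamma$ and $0\le G^{\lessgtr}\le4/\Gamma$. A real pole of $a^{\lessgtr}$ would make its real part unbounded nearby, so there are no such poles. Equation (B4) therefore extends to real frequencies, and Cauchy's formula gives

$$a^{\lessgtr}(z)=\int\frac{d\omega}{2\pi}\,\frac{i\,G^{\lessgtr}(\omega)}{z-\omega}.\tag{B5}$$

Letting $z\to i\infty$, we find that $G^</2\pi$ and $G^>/2\pi$ integrate to $\langle c^\dagger c\rangle$ and $\langle cc^\dagger\rangle$.

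On the real axis, $1-|r|^2=\Gamma(G^<+G^>)-\Gamma^2|G^r|^2\ge0$. By Eq. (B4),

$$I=\Gamma^+(G^<+G^>)-\Gamma G^<\le F(1-|r|^2),$$

and likewise $-I\le(1-F)(1-|r|^2)$. These two inequalities are equivalent to Eq. (8).

*Conservation laws.* Put $z=E_k+i\gamma/2$ in Eq. (B2) and use Eq. (B5):

$$\langle b_k^\dagger c\rangle=\lambda\int\frac{d\omega}{2\pi}\,\frac{f_kG^>-(1-f_k)G^<}{E_k-\omega+i\gamma/2}.$$

Let $I_k=\gamma\lambda^2|g_k|^2[f_kG^>-(1-f_k)G^<]$, so that $I=\sum_kI_k$. Stationarity of $b_k^\dagger b_k$ and the last formula give

$$i_k\equiv\gamma(f_k-\langle b_k^\dagger b_k\rangle)=-2\lambda\,{\rm Im}\langle b_k^\dagger c\rangle=\int\frac{d\omega}{2\pi}I_k,$$

$$\gamma\lambda\,{\rm Re}\langle b_k^\dagger c\rangle=\int\frac{d\omega}{2\pi}(E_k-\omega)I_k.$$

Stationarity of the total particle number requires $\sum i_k=0$, where the sum runs over both contacts. The dissipator annihilates $H_s$, so stationarity of $H$ requires

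$$\sum\left(E_ki_k-\gamma\lambda\,{\rm Re}\langle b_k^\dagger c\rangle\right)=0.$$

These are the identities (9). The integrals converge because $\Gamma^\pm=O(\omega^{-2})$. ∎

### C. Frozen sample

Write $\omega'=\omega+V$. The effective one-particle Hamiltonian of the frozen sample, in which the contact levels have the imaginary part $-\gamma/2$, has no real eigenvalue. Indeed, such an eigenvector would vanish on the contacts, and the eigenvalue equation would then force it to vanish on both sites. All eigenvalues thus lie in the lower half-plane.

For a quadratic Hamiltonian the anticommutators in Eq. (B3) are numbers. That equation and its analogue for holes become

$$G_{\rm L}^{\lessgtr}=\Gamma_{\rm L}^\pm(\omega)|G_{\rm LL}|^2+\Gamma_{\rm R}^\pm(\omega')|G_{\rm LR}|^2,$$

where the upper signs go with $G^<$. Here $|G_{\rm LR}|=\tau/|D|$, $G_{\rm LL}=1/(g_{\rm R}D)$ and $G_{\rm RR}=1/(g_{\rm L}D)$. Substitution into Eq. (8) gives Eq. (19).

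The normalization in Theorem 1 shows that $\Gamma(\omega)|G_{\rm LL}|^2$ and $\Gamma(\omega')|G_{\rm RR}|^2$ each have integral at most $2\pi$. We can write $|D|^{-2}$ as either $|g_{\rm R}G_{\rm LL}|^2$ or $|g_{\rm L}G_{\rm RR}|^2$, choosing the better form at each frequency. This yields

$$W_-\le2\sup_\omega\,\min\left\{\Gamma_{\rm L}^-(\omega)|g_{\rm L}(\omega)|^2,\ \Gamma_{\rm R}^+(\omega')|g_{\rm R}(\omega')|^2\right\}.\tag{C1}$$

Put $a=(1-\mu)/4$, $\omega_b=\Omega+(1+\mu)/2$, and $u=\omega_b-{\rm Re}\,\Sigma(\omega_b)$. The left site then has a narrow resonance at $\omega_b$, above the band. By Eq. (A2), $|\Sigma|<1$ for $|\omega|\ge\Omega/2$, so $3\le u\le\Omega+2$. Inside the band, $|g_{\rm L,R}|\le2/\Gamma\le4/\epsilon^2$.

*Proof of Lemma 1(a).* Here $\omega'=\omega-\Omega$. For $|\omega-\omega_b|\le\gamma$ we have $\Gamma_{\rm L}^+(\omega)\ge c\gamma$, because a fixed fraction of the contact levels is filled. The frequency $\omega'$ lies in the empty part of the band, so $\Gamma_{\rm R}^-(\omega')\ge\epsilon^2/4$ by Eq. (5). Equations (A1) and (A2) give $|g_{\rm R}^{-1}|\le C$ and $|g_{\rm L}^{-1}|\le C\gamma$, hence $|D|\le C\gamma$. This frequency window alone gives $W_+\ge c$.

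For $W_-$ we use Eq. (C1) in three regions.

- If $|\omega'|\ge\Omega/2$, then $|g_{\rm R}|\le1$ and $\Gamma(\omega')\le C\gamma$.
- If $|\omega-\omega_b|\le a$, then $\omega'\in[\mu+a,1-a]$. Hence $|g_{\rm R}|\le C$ and $\Gamma_{\rm R}^+(\omega')\le C\gamma$.
- Otherwise $\omega\ge2$ and $|\omega-\omega_b|\ge a$. Then $\Gamma(\omega)\le C\gamma$, and the monotonicity of ${\rm Re}\,\Sigma$ gives $|g_{\rm L}|\le1/a$.

Thus $W_-\le C\gamma$.

*Proof of Lemma 1(b).* Here $\omega'=\omega+w$. The conditions $\omega\le\mu_{\rm L}-w/8$ and $\omega'\ge\mu_{\rm R}+w/8$ define an interval of length at least $w/4$ in the interior of the band. On this interval $|D|\le C$. By Eq. (5), both $\Gamma_{\rm L}^+(\omega)$ and $\Gamma_{\rm R}^-(\omega')$ are at least $\epsilon^2/2-8P/w\ge\epsilon^2/4$ there. Hence $W_+\ge cw$.

By Eq. (A1) we can fix $0<x_1\le1/2$ so that $|\Sigma|\ge\Omega+5$ for $1\le|\omega|\le1+2x_1$ and all small $\gamma$. Then $|g_{\rm L,R}|\le C$ throughout $|\omega|\le1+2x_1$. Take $w_0\le x_1/2$ and consider two regions.

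- Let $|\omega|\le1+x_1$. Both Green functions in Eq. (C1) are bounded. Since $w\ge2|\Delta\mu|$, either $\omega\le\mu_{\rm L}-w/4$ or $\omega'\ge\mu_{\rm R}+w/4$. So one of the two rates in Eq. (C1) is at most $4P/w$.
- Let $|\omega|\ge1+x_1$. Both rates are at most $C\gamma$. For small $w_0$, Eq. (A2) gives $|g_{\rm R}^{-1}(\omega')-g_{\rm L}^{-1}(\omega)|\ge3-Cw\ge2$. So one of the two Green functions has modulus at most one.

Thus $W_-\le C\gamma/w$. ∎

### D. Long ring

We now prove Lemma 2. Constants in this subsection may depend on $\gamma$, $M$ and $V$, but not on $K$.

The Hilbert space is ${\cal F}\otimes\mathbb C^K$, where ${\cal F}$ describes the contacts and the two sites and $|n\rangle$ is the position of the pointer. Let $A=c_{\rm R}^\dagger c_{\rm L}$ and $p_n=\langle|n\rangle\langle n|\rangle$. The pointer current across the bond $n$ is

$$J_n=i\tau_n\left(A^\dagger|n\rangle\langle n+1|-A|n+1\rangle\langle n|\right).$$

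Stationarity of $|n\rangle\langle n|$ shows that $\langle J_n\rangle$ does not depend on $n$. The particle current through the sample is $\sum_nJ_n$, so $\langle J_n\rangle=j/K$.

The current is bounded by $2\max\tau$. Along a subsequence, therefore, $j\to j_\infty$ and the measures $\sum_np_n\delta_{n/K}$ converge weakly to a probability measure $\pi$ on the circle. We show that $j_0\,d\pi=j_\infty dx$ away from the jumps of $V$, and that $\pi$ has no atoms at the jumps. Then $1=j_\infty\int dx/j_0$ for every such subsequence, which proves Eq. (20).

*Away from the jumps.* We use the perturbed test function method of averaging theory [17]. Let $N_{\rm R}$ count the fermions on the right site and in the right contact. Decompose an even operator on ${\cal F}$ as $Y=\sum_lY_l$ with $[N_{\rm R},Y_l]=lY_l$. For a Lipschitz function $Y(x)$ define

$${\rm Op}(Y)=\sum_{n,l}Y_l(n/K)\,|n+l\rangle\langle n|.$$

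Only finitely many $l$ occur, so ${\rm Op}(Y){\rm Op}(Z)={\rm Op}(YZ)+O(1/K)$ in norm. The coupling to the pointer is ${\rm Op}(\tau(A+A^\dagger))+O(1/K)$. The dissipator preserves $l$ and hence commutes with ${\rm Op}$. If $Y$ vanishes near the jumps, the commutator of the pointer energy with ${\rm Op}(Y)$ equals ${\rm Op}(-V[N_{\rm R},Y])$. Together these facts give

$${\cal G}\,{\rm Op}(Y)={\rm Op}({\cal G}_xY)+O(1/K),\tag{D1}$$

where ${\cal G}_x$ is the generator of the frozen sample with the parameters $\tau(x)$ and $V(x)$.

The frozen sample is stable by Appendix C, so its Lyapunov equation is uniquely solvable. Hence there is a quadratic operator $Q(x)$, Lipschitz on each slope, with

$${\cal G}_xQ=i\tau(x)(A^\dagger-A)-j_0(x).$$

Take $Y=\varphi Q$, where $\varphi(x)$ is smooth and vanishes near the jumps. The stationary average of Eq. (D1) is

$$\frac jK\sum_n\varphi(n/K)=\sum_n\varphi(n/K)\,j_0(n/K)\,p_n+O(1/K).$$

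In the limit this gives $j_0\,d\pi=j_\infty dx$ away from the jumps.

*At a jump.* Let ${\cal L}_0$ be the generator of Eq. (2) on ${\cal F}$ at $\tau=0$. Its adjoint is triangular with respect to the degree of monomials in the fermion operators, and its eigenvalues are sums of one-particle eigenvalues [18]. On even operators it therefore has a simple eigenvalue zero, with the Gaussian stationary state $\rho_0$, and all other eigenvalues have negative real parts.

Write $\rho=\sum\rho_{nl}\,|n\rangle\langle l|$. Averaging over parity, we may assume that the blocks $\rho_{nl}$ are even. Their trace norms are at most $\sqrt{p_np_l}$. In the region where $\tau=\tau_0$, stationarity reads

$$[{\cal L}_0-i({\cal E}_n-{\cal E}_l)]\rho_{nl}=i\tau_0\left(A\rho_{n-1,l}+A^\dagger\rho_{n+1,l}-\rho_{n,l+1}A-\rho_{n,l-1}A^\dagger\right).$$

Since $\Omega\ne w$, we have ${\cal E}_n\ne{\cal E}_l$ for $|n-l|=1,2$, and the operator on the left is then invertible. Put $\tilde p_n=\sum_{|l-n|\le3}p_l$. The equations with $l=n$ and $|l-n|=2$ give

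$$\rho_{nn}=p_n\rho_0+O(\tau_0\tilde p_n),\qquad\rho_{n+1,n+1}=p_{n+1}\rho_0+O(\tau_0\tilde p_n),$$

and show that $\rho_{n+2,n}$ and $\rho_{n+1,n-1}$ are $O(\tau_0\tilde p_n)$. Inserting these estimates into the equation for $\rho_{n+1,n}$, we obtain

$$\langle J_n\rangle=2\tau_0^2\,{\rm Re}\int_0^\infty e^{iV_nt}\left[p_n\langle A^\dagger(t)A\rangle_0-p_{n+1}\langle AA^\dagger(t)\rangle_0\right]dt+O(\tau_0^3\tilde p_n).$$

The averages and the time evolution here refer to $\tau=0$. They factorize into left and right correlators, whose spectral densities are $\Gamma_\alpha^\pm|g_\alpha|^2$. Hence

$$\frac jK=\tau_0^2\left[W_+(0,V_n)\,p_n-W_-(0,V_n)\,p_{n+1}\right]+O(\tau_0^3\tilde p_n),\tag{D2}$$

where the error constant is independent of $\tau_0$, $n$ and $K$.

Label the sites so that the jump lies between $V_{-1}$ and $V_0$. Since $W_+>W_-\ge0$ on both slopes, we can fix $q\ge1$ with $qW_+(0,V_0)>W_-(0,V_{-1})$. Let $\chi\ge0$ be smooth and supported in the region where $\tau=\tau_0$. Put $\varphi_n=\chi(n/K)$ for $n<0$ and $\varphi_n=q\chi(n/K)$ for $n\ge0$.

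Multiply Eq. (D2) by $\varphi_n$ and sum over $n$. Apart from the factor $\tau_0^2$, the coefficient of $p_n$ in the main term is

$$\varphi_nW_+(0,V_n)-\varphi_{n-1}W_-(0,V_{n-1})\ge c_1\chi(n/K)-O(1/K),$$

with $c_1>0$ independent of $\chi$ and $\tau_0$. The error term sums to at most $C_1\tau_0^3\sum_n\chi(n/K)p_n+O(1/K)$, where $C_1$ is also independent of $\chi$ and $\tau_0$. For $\tau_0\le\tau_*\equiv c_1/2C_1$, the limit $K\to\infty$ gives

$$q\,|j_\infty|\int\chi\,dx\ge\frac{c_1\tau_0^2}{2}\int\chi\,d\pi.$$

Thus $\pi$ has a bounded density near the jump and has no atom there. The second jump is treated in the same way, and we take the smaller of the two values of $\tau_*$. ∎
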